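\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\title{\bf Lepton Mixing and the Baryon Asymmetry\\ from a Single Yukawa Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We present a see-saw ansatz in which all eighteen leptonic Yukawa couplings
have the same modulus. The whole lepton sector, heavy neutrinos included,
depends on six real parameters, against ten in the pure-phase ansatz of
Branco, Rebelo and Silva-Marcos and at least seven in the most economical
see-saw models known to us. We solve the ansatz exactly at tree level. It
requires normal ordering with $m_1=0$. With the charged lepton masses, the two
neutrino mass splittings and $\theta_{12}$ as input, it gives
$\sin^2\theta_{13}=0.0222\pm0.0006$, $\sin^2\theta_{23}=0.543$ and
$\delta=221.5^\circ$, in agreement with the global fits of December 2026, and a
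double beta decay mass of $3.16\pm0.06$ meV. No parameter is left for
leptogenesis. The lightest heavy neutrino has a mass of $1.7\times10^{10}$ GeV,
and the standard two-flavour estimate, which we expect to hold within a factor
of about two, gives a baryon asymmetry $Y_B\approx+8.5\times10^{-11}$, of the
observed sign and size.
\end{abstract}

\section{Introduction}

The see-saw extension of the Standard Model (SM) explains why neutrinos are
light and, through leptogenesis \cite{FY}, may also explain why the Universe
contains matter. It has twenty-one leptonic parameters, however, and nine of
them do not appear at low energies. A flavour structure has to be imposed
before the two explanations can be tested against each other.

One such structure is the Universality of Strength of Yukawa couplings (USY)
\cite{USY}, in which each mass matrix is a constant times a matrix of pure
phases. It was applied to leptons in Refs.~\cite{BRS98,ABJS}. Branco, Rebelo
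and Silva-Marcos \cite{BRS} combined it with the condition that one neutrino be
massless \cite{zerodet}, and obtained a see-saw ansatz with ten parameters,
eight of which are relevant at low energies. They scanned the region of small
neutrino phases and found correlations among $\theta_{13}$, the neutrino mass
ratio and the CP violating phases. They also showed that the heavy masses can
be chosen so as to give enough baryon asymmetry, for an assumed washout factor.
Their scan imposed the bound of the time, $\sin^2\theta_{13}<0.02$, which lies
below the range allowed today \cite{NuFit}.

More economical models have since been built on other principles. The Littlest
Seesaw \cite{LS} and its recent modular versions \cite{MLS} describe the light
neutrinos with three parameters, or with two if a phase is fixed to a root of
unity. The modular model of Ref.~\cite{DLY} describes all low energy leptonic
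observables with six. In these models the heavy neutrino scale is an additional
parameter, so that the size of the baryon asymmetry can only be fitted (see,
e.g., Ref.~\cite{BAMK}). Meanwhile JUNO has made the data much more selective.
The original Littlest Seesaw gives $\sin^2\theta_{12}=0.318$, which is now
$2.6\sigma$ too high, and the best fit of Ref.~\cite{DLY}, $0.329$, is outside
the $3\sigma$ range \cite{NuFit}.

In this paper we show that USY has a solution with {\it large} neutrino phases
that needs only six parameters in all. We take universality one step further
than Ref.~\cite{BRS}, by giving charged leptons and neutrinos the same Yukawa
strength. The low energy problem is solved in closed form, so that exact sum
rules replace numerical correlations. The heavy masses and the CP asymmetries
in heavy neutrino decays are then fixed by quantities already measured in the
laboratory.

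\section{Framework}

\subsection{Choice of ansatz}

We consider the SM with three right-handed neutrinos and the mass terms
\begin{equation}
-\mathcal L_m=\overline{l^0_L}\,m_l\,l^0_R+\overline{\nu^0_L}\,m\,\nu^0_R
+\tfrac12\,\nu_R^{0T}CM\nu^0_R+\mathrm{h.c.}
\end{equation}
Let $\omega=e^{2\pi i/3}$ and $K=\mathrm{diag}(1,1,\omega)$. Our ansatz is
\begin{equation}
m_l=c\,K\begin{bmatrix}e^{ia_l}&1&1\\1&e^{ia_l}&1\\1&1&e^{ib_l}\end{bmatrix},
\quad
m=c\begin{bmatrix}1&1&1\\1&1&e^{ia}\\1&1&e^{ib}\end{bmatrix},
\quad
M=c_R\begin{bmatrix}1&1&1\\1&\omega^2&1\\1&1&-1\end{bmatrix},
\label{ansatz}
\end{equation}
with $c,c_R>0$. The form of $m$, which is one of the singular USY matrices
classified in Ref.~\cite{BS95}, and the positions of the phases in $K$ and $M$
are taken from Ref.~\cite{BRS}. There are three new features:
\begin{itemize}
\item The same constant $c$ multiplies $m_l$ and $m$.
\item The phases in $K$ and $M$ are fixed roots of unity. The heavy spectrum is
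therefore not hierarchical, and $a,b$ will turn out to be of order one.
\item The matrix $m_l$ is invariant under the exchange of the first two
families.
\end{itemize}

To obtain $m_{\rm eff}=-mM^{-1}m^T$, let $e_j$ be the unit vectors and write
\begin{equation}
m=c\,(uu^T+w\,e_3^T),\qquad u=(1,1,1)^T,\qquad
w=(0,\,e^{ia}-1,\,e^{ib}-1)^T .
\label{uw}
\end{equation}
The matrix $M$ is invertible, with $Me_1=c_Ru$ and $M(e_1-e_3)=2c_Re_3$. Hence
$u^TM^{-1}u=1/c_R$, $e_3^TM^{-1}u=0$ and $e_3^TM^{-1}e_3=-1/(2c_R)$, so that
\begin{equation}
m_{\rm eff}=-c_{\rm eff}\,N,\qquad N=uu^T-\tfrac12\,ww^T,\qquad
c_{\rm eff}=c^2/c_R .
\label{meff}
\end{equation}
One neutrino is massless, and the entry $M_{22}$ plays no role at low energies.

In the weak basis (WB) where $m_l$ is diagonal,
$m_{\rm eff}=U\,\mathrm{diag}(m_1,m_2,m_3)\,U^T$. Up to unphysical phases, we
write the mixing matrix $U$ as the standard matrix with angles $\theta_{ij}$
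and Dirac phase $\delta$ \cite{NuFit}, multiplied on the right by
$\mathrm{diag}(1,1,e^{i\alpha})$. We use $s_{ij}=\sin\theta_{ij}$ and
$c_{ij}=\cos\theta_{ij}$.

\subsection{Counting of parameters}

The parameters of Eq.~(\ref{ansatz}) are $(c,a_l,b_l)$, which are fixed by the
charged lepton masses, and $(c_R,a,b)$, which we fix by $\Delta m^2_{21}$,
$\Delta m^2_{31}$ and $\theta_{12}$. A general see-saw with three heavy
neutrinos and one massless neutrino has nineteen physical quantities
\cite{BRS}. Thirteen of them are thus determined here.

Table~\ref{tab:count} compares this counting with earlier models. It lists
continuous parameters only. Each of these models also involves discrete
choices, such as textures, alignments or representations. Ours are displayed in
Eq.~(\ref{ansatz}). They were made with knowledge of the data and, unlike those
of Refs.~\cite{LS,MLS,DLY}, they are not tied to a flavour symmetry. We show
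below how the results respond when they are changed.

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
Model & Low energy & Total & Heavy scale\\
\hline
USY ansatz of Ref.~\cite{BRS} & 8 & 10 & free\\
Littlest Seesaw and modular versions \cite{LS,MLS} & 6 & 8 & free\\
Littlest Seesaw with fixed phase \cite{LS} & 5 & 7 & free\\
Minimal modular model \cite{DLY} & 6 & 7 & free\\
Eq.~(\ref{ansatz}) & 6 & 6 & determined\\
\hline
\end{tabular}
\caption{Real continuous parameters, including those of the charged leptons.}
\label{tab:count}
\end{table}

\subsection{Exact solution at low energies}

\subsubsection{The charged leptons}

Owing to the exchange symmetry, $(1,-1,0)^T/\sqrt2$ is an exact eigenvector of
$m_l$, with eigenvalue $c\,(e^{ia_l}-1)$. We identify it with the electron. In
the basis $(1,1,0)^T/\sqrt2$, $e_3$ of the orthogonal plane, $K^\dagger m_l/c$
reduces to
\begin{equation}
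L=\begin{bmatrix}1+e^{ia_l}&\sqrt2\\ \sqrt2&e^{ib_l}\end{bmatrix},\qquad
LL^\dagger=\begin{bmatrix}4+2\cos a_l&\sqrt2\,z^*\\ \sqrt2\,z&3\end{bmatrix},
\qquad z=1+e^{-ia_l}+e^{ib_l}.
\end{equation}
The masses therefore obey
\begin{equation}
m_e^2+m_\mu^2+m_\tau^2=9c^2,\qquad m_e=2c\,\Big|\sin\frac{a_l}{2}\Big|,\qquad
m_\mu m_\tau=c^2\,\big|e^{ib_l}(1+e^{ia_l})-2\big| .
\label{chm}
\end{equation}
The larger eigenvalue of $LL^\dagger$ has eigenvector
$(\cos\phi,\,e^{i\arg z}\sin\phi)^T$, with $\phi$ given below. Restoring $K$,
any vector $y$ of the original WB has the flavour components
\begin{equation}
y_e=\frac{y_1-y_2}{\sqrt2},\quad
y_\mu=\sin\phi\,\frac{y_1+y_2}{\sqrt2}-e^{-i\vartheta}\cos\phi\;y_3,\quad
y_\tau=\cos\phi\,\frac{y_1+y_2}{\sqrt2}+e^{-i\vartheta}\sin\phi\;y_3,
\label{flav}
\end{equation}
where
\begin{equation}
\cos2\phi=\frac{c^2(1+2\cos a_l)}{m_\tau^2-m_\mu^2},\qquad
\vartheta=\frac{2\pi}{3}+\arg z .
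\label{phi}
\end{equation}
In particular $u_e=0$ exactly.

\subsubsection{The light neutrinos}

It is convenient to define
\begin{gather}
p=1-\cos a,\qquad q=1-\cos b,\qquad s=1-\cos(b-a),\nonumber\\
D=p+q+s,\qquad \kappa=\frac{p+q}{3},\qquad
\sigma=\frac{u^\dagger w}{2}=\frac{-3\kappa+i(\sin a+\sin b)}{2}.
\end{gather}
Then $|w|^2=6\kappa$ and $|w_e|^2=p$, and the vector $n=u\times w$ has
$|n|^2=2D$. In any WB,
\begin{equation}
H\equiv NN^\dagger=3\,uu^\dagger+\tfrac32\kappa\,ww^\dagger
-\sigma^*uw^\dagger-\sigma\,wu^\dagger .
\label{H}
\end{equation}
Let $\mu_-\le\mu_+$ be the two remaining masses in units of $c_{\rm eff}$. The
cofactor matrix of $N$ is $-\frac12nn^T$, and its only singular value that can
differ from zero is $\mu_-\mu_+$. Together with the trace of Eq.~(\ref{H}),
this gives
\begin{equation}
\mu_-\mu_+=D,\qquad \mu_-^2+\mu_+^2=9+(\sin a+\sin b)^2 .
\label{inv}
\end{equation}
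Since $Nn=0$, the column of $U$ belonging to the massless state is
$n^*/\sqrt{2D}$, where in the flavour basis
\begin{equation}
n=(u_\mu w_\tau-u_\tau w_\mu,\;\;u_\tau w_e,\;\;-u_\mu w_e)^T .
\label{null}
\end{equation}
As $|u_\mu|^2+|u_\tau|^2=3$, the electron content of this state is $1-3p/(2D)$.

These relations exclude inverted ordering. Indeed, Eq.~(\ref{inv}) implies
\begin{equation}
(\mu_+-\mu_-)^2\ \ge\ 9-2D=|1+e^{ia}+e^{ib}|^2 .
\end{equation}
Inverted ordering with $m_3=0$ requires $\mu_+-\mu_-<0.02\sqrt{\mu_+\mu_-}$.
Since $D\le9/2$, this gives $|1+e^{ia}+e^{ib}|<0.043$. It follows that $D>4.49$
and $p=2-\frac12|1+e^{ia}|^2<1.55$, so that $s_{13}^2>0.48$, contrary to
experiment. Therefore $m_1=0$, $m_2=c_{\rm eff}\mu_-$ and
$m_3=c_{\rm eff}\mu_+$.

\subsubsection{A sum rule for the reactor angle}

Let $r=m_2/m_3$ and $\rho=1-c_{12}^2c_{13}^2$. We have just found that
\begin{equation}
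r+\frac1r=\frac{9+(\sin a+\sin b)^2}{D},\qquad \rho=\frac{3p}{2D}.
\label{rrho}
\end{equation}
From Eq.~(\ref{H}), $H_{ee}=\frac32\kappa p=\kappa\rho D$. On the other hand
$H_{ee}=\mu_-^2|U_{e2}|^2+\mu_+^2|U_{e3}|^2$, with $\mu_-^2=rD$ and
$\mu_+^2=D/r$. Thus $\kappa$ is itself an observable:
\begin{equation}
\kappa=\frac{r\,s_{12}^2c_{13}^2+s_{13}^2/r}{\rho},
\qquad\text{or equivalently}\qquad
s_{13}^2=\rho\,\frac{r(\kappa-r)}{1-r^2}.
\label{kappa}
\end{equation}
The identity $|e^{ia}+e^{ib}|^2=4-2s$ gives
$(\sin a+\sin b)^2=4-2s-(2-3\kappa)^2$. Inserting this in Eq.~(\ref{inv}), the
variable $s$ cancels from the sum of the masses:
\begin{equation}
(\mu_-+\mu_+)^2=9\,(1+2\kappa-\kappa^2).
\label{summ}
\end{equation}
The phases can now be reconstructed from $r$, $\theta_{12}$ and $\theta_{13}$:
\begin{equation}
D=\frac{9r\,(1+2\kappa-\kappa^2)}{(1+r)^2},\qquad
p=\tfrac23\rho D,\qquad q=3\kappa-p,\qquad s=D-3\kappa .
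\label{recon}
\end{equation}
These three observables thus determine $(a,b)$ up to a common sign. They in
fact overdetermine it, because
$[\cos(b-a)-\cos a\cos b]^2=\sin^2a\,\sin^2b$, that is,
\begin{equation}
\boxed{\;2\,(pq+qs+sp)-p^2-q^2-s^2=2\,pqs\;}
\label{sumrule}
\end{equation}
With Eqs.~(\ref{kappa}) and (\ref{recon}), this is an exact relation among
$\theta_{12}$, $\theta_{13}$ and $\Delta m^2_{21}/\Delta m^2_{31}$. It contains
no free parameter. It is also independent of the charged lepton masses and of
the phases chosen for $K_{33}$ and $M_{22}$.

\section{Predictions}

\subsection{Strategy}

We use the NuFit 7.0 results for normal ordering, in the variant ``with
ATM-IC23'' \cite{NuFit}. The inputs are
\begin{gather}
\Delta m^2_{21}=(7.451\pm0.070)\times10^{-5}\ {\rm eV}^2,\qquad
\Delta m^2_{31}=(2.514\pm0.015)\times10^{-3}\ {\rm eV}^2,\nonumber\\
s_{12}^2=0.3039\pm0.0055,
\label{input}
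\end{gather}
with errors symmetrized and treated as independent. They give $r=0.17216$, with
an error of $0.56\%$. All numbers below follow by substitution in closed
formulae, and we give the intermediate values needed to check them.

For $(m_e,m_\mu,m_\tau)=(0.511,\,105.66,\,1776.9)$ MeV and positive $a_l,b_l$,
Eqs.~(\ref{chm}) and (\ref{phi}) give
\begin{equation}
c=593.4\ {\rm MeV},\quad a_l=8.61\times10^{-4},\quad b_l=0.2670,\quad
\cos^2\phi=0.66785,\quad \vartheta=125.07^\circ .
\end{equation}
The neutrino inputs are reproduced by
\begin{equation}
a=55.57^\circ,\qquad b=104.94^\circ,\qquad c_{\rm eff}=14.56\ {\rm meV}.
\label{point}
\end{equation}
Indeed, at this point
\begin{gather}
p=0.43460,\quad q=1.25781,\quad s=0.34883,\quad D=2.04124,\quad
\kappa=0.56414,\nonumber\\
\sigma=-0.8462+0.8955\,i,\quad \mu_-^2=0.35143,\quad \mu_+^2=11.8563,\quad
\rho=0.31937,
\end{gather}
so that $r=0.17216$. Equation~(\ref{kappa}) then gives
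\begin{equation}
s_{13}^2=0.02221,
\end{equation}
and $s_{12}^2=(\rho-s_{13}^2)/c_{13}^2=0.3039$, as required. The measured value
is $s_{13}^2=0.02240^{+0.00052}_{-0.00057}$.

The inputs (\ref{input}) are also reproduced near $(a,b)=(46^\circ,-41^\circ)$,
but there $s_{13}^2<10^{-3}$. By Eq.~(\ref{recon}), the branch (\ref{point}) is
the only one, up to sign, that has the observed reactor angle.

Errors are propagated by differentiating Eqs.~(\ref{rrho}) and (\ref{kappa}).
With angles in radians,
\begin{gather}
\Delta a=1.89\,\Delta s_{12}^2+0.55\,\frac{\Delta r}{r},\qquad
\Delta b=0.27\,\Delta s_{12}^2+1.11\,\frac{\Delta r}{r},\nonumber\\
\Delta s_{13}^2=0.108\,\Delta s_{12}^2+0.045\,\frac{\Delta r}{r}.
\label{lin}
\end{gather}
The last line is the local form of the sum rule, which JUNO will test more
sharply as its error on $\theta_{12}$ decreases.

One may ask how well the data single out the sign in $M_{33}$. If
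$M_{33}=-c_Re^{i\beta}$, the coefficient $-\frac12$ in Eq.~(\ref{meff}) becomes
$-\frac12+\frac i4\beta+O(\beta^2)$. To first order, the only change in
Eqs.~(\ref{rrho}) and (\ref{kappa}) is a term
$-2\beta\,{\rm Im}(\sigma^2)/D=1.48\,\beta$ added to $r+1/r$. At fixed inputs
this shifts $s_{13}^2$ by $0.012\,\beta$. Had the phase of $M_{33}$ been left
free, the data would have given $181^\circ\pm4^\circ$ on this branch.

\subsection{Atmospheric mixing and low energy CP violation}

Equation~(\ref{null}) gives a second exact sum rule,
\begin{equation}
|U_{\mu1}|^2\equiv s_{12}^2c_{23}^2+c_{12}^2s_{23}^2s_{13}^2
+2s_{12}c_{12}s_{23}c_{23}s_{13}\cos\delta=\tfrac13|u_\tau|^2\,\rho ,
\label{cosd}
\end{equation}
where $\frac13|u_\tau|^2=0.3008$ depends only on the charged lepton masses. The
third column of $U$ follows from the spectral decomposition of $H$ and
unitarity:
\begin{equation}
(\mu_+^2-\mu_-^2)\,U_{j3}U^*_{k3}
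=H_{jk}-\mu_-^2\Big(\delta_{jk}-\frac{n_j^*n_k}{2D}\Big),\qquad j,k=e,\mu,\tau .
\end{equation}
For the atmospheric angle, and for the invariant
$I={\rm Im}(U_{e3}U_{\mu1}U^*_{e1}U^*_{\mu3})
=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\sin\delta$, this gives
\begin{equation}
s_{23}^2c_{13}^2=\frac{H_{\mu\mu}-\mu_-^2(1-|U_{\mu1}|^2)}{\mu_+^2-\mu_-^2},
\qquad
I=\frac{{\rm Im}\,(H_{e\mu}\,n_en_\mu^*)}{2D\,(\mu_+^2-\mu_-^2)} .
\label{atm}
\end{equation}

At the point (\ref{point}), the flavour components (\ref{flav}) are
\begin{equation}
u=\begin{pmatrix}0\\1.2846+0.6689\,i\\0.8246-0.4717\,i\end{pmatrix},\qquad
w=\begin{pmatrix}0.3073-0.5832\,i\\-1.4140-0.0515\,i\\0.6211+0.7500\,i\end{pmatrix}.
\label{uwnum}
\end{equation}
They give $H_{\mu\mu}=6.430$, $H_{e\mu}=-1.193-0.101\,i$,
$n_en_\mu^*=-0.504+0.914\,i$ and $|U_{\mu1}|^2=0.0961$. Hence
\begin{equation}
s_{23}^2=0.543,\qquad \cos\delta=-0.749,\qquad I=-0.0221,\qquad
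\delta=221.5^\circ .
\end{equation}
The values of $\cos\delta$ and $I$ were obtained separately, from
Eqs.~(\ref{cosd}) and (\ref{atm}), and their consistency checks the arithmetic.
Both $\theta_{23}$ and $\delta$ are almost insensitive to the errors in
Eq.~(\ref{input}).

The results are collected in Table~\ref{tab:pred}. The three oscillation
parameters that were not used as input all lie in their $1\sigma$ ranges. The
octant of $\theta_{23}$ is still unsettled. In the other NuFit variant, which
includes the atmospheric $\chi^2$ tables, the value $0.543$ is outside the
$1\sigma$ range but inside the $3\sigma$ range $0.442$--$0.579$. The
independent fit of Ref.~\cite{global} prefers the upper octant.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\hline
 & Eq.~(\ref{ansatz}) & Data \cite{NuFit,Planck}\\
\hline
Ordering & normal, $m_1=0$ & normal preferred\\
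$\sin^2\theta_{13}$ & $0.0222\pm0.0006$ & $0.02240^{+0.00052}_{-0.00057}$\\
$\sin^2\theta_{23}$ & $0.543\pm0.001$ & $0.480^{+0.076}_{-0.015}$\\
$\delta$ (degrees) & $221.5\pm0.2$ & $207^{+24}_{-38}$\\
$\alpha$ (degrees, mod 180) & $75$ & --\\
$|\langle m\rangle|$ (meV) & $3.16\pm0.06$ & --\\
$M_1,M_2,M_3$ ($10^{10}$ GeV) & $1.7,\ 3.3,\ 4.4$ & --\\
$Y_B$ ($10^{-11}$) & $+8.5$ (estimate) & $+8.7$\\
\hline
\end{tabular}
\caption{Predictions for $b_l>0$. Errors are those propagated from
Eq.~(\ref{input}). The last two rows are derived in Section~4.}
\label{tab:pred}
\end{table}

The masses do not fix the signs of the phases, and the same formulae cover the
other choices.
\begin{itemize}
\item The sign of $a_l$ changes $\vartheta$ by $0.05^\circ$ and is immaterial.
\item For $a_l,b_l<0$ one has $\vartheta=114.93^\circ$, $H_{\mu\mu}=5.509$ and
$|U_{\mu1}|^2=0.1178$. This is a second viable solution, with the same
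$\theta_{13}$ and with $s_{23}^2=0.462$ and $\delta=219.4^\circ$. The octant of
$\theta_{23}$ thus measures the sign of $b_l$.
\item Reversing $a$ and $b$ alone gives $s_{23}^2>0.8$, which is excluded.
\end{itemize}
The second item also shows that $\delta$ depends very little on the phase in
$K$: a change of $10^\circ$ in $\vartheta$ takes $\theta_{23}$ across more than
half of its allowed range, but moves $\delta$ by only $2^\circ$. Finally, the
complex conjugate of the whole ansatz has the same masses and angles, with
$\delta\simeq140^\circ$. We shall see that it gives a baryon asymmetry of the
wrong sign.

These are tree-level results. In the SM, running below the see-saw scale
multiplies $m_{\rm eff}$ by a common factor, up to flavour-dependent terms of
order $10^{-5}$. Running between the heavy thresholds \cite{AKLRS} changes the
relative weights of the three heavy neutrinos by about
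$3(g^2+g'^2)\ln(M_3/M_1)/32\pi^2\approx0.5\%$. Using running rather than pole
charged lepton masses changes $c$ and $b_l$ by about $1\%$. These effects are
not included in the quoted errors.

\subsection{Implications for double beta decay}

Since $u_e=0$, the mass parameter of neutrinoless double beta decay is
$|\langle m\rangle|=c_{\rm eff}|N_{ee}|=c_{\rm eff}\,p/2$. By
Eqs.~(\ref{summ}) and (\ref{recon}), it can be written in terms of measured
quantities only:
\begin{equation}
|\langle m\rangle|=(1-c_{12}^2c_{13}^2)\,\frac{m_2m_3}{m_2+m_3}\,
\sqrt{1+2\kappa-\kappa^2}=3.16\pm0.06\ {\rm meV}.
\end{equation}
A signal from light neutrino exchange at the level of $10$ meV would rule out
the ansatz.

To find the Majorana phase, note that the electron row of $N$ is
$-\frac12w_ew^T$. Therefore
\begin{equation}
X\equiv\frac{(NN^\dagger N)_{ee}}{N_{ee}}=-\tfrac12\,w^TN^*w
=9\kappa^2-2\sigma^2=3.036+3.031\,i .
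\end{equation}
In terms of masses and mixing,
$X=(\mu_-^3U_{e2}^2+\mu_+^3U_{e3}^2)/(\mu_-U_{e2}^2+\mu_+U_{e3}^2)$. Solving
for $U_{e3}^2/U_{e2}^2$,
\begin{equation}
2(\alpha-\delta)=\arg\frac{X-\mu_-^2}{\mu_+^2-X}=67.4^\circ .
\end{equation}

\section{Leptogenesis}

\subsection{Heavy masses and couplings}

The heavy sector can also be diagonalized exactly. One has
\begin{equation}
\frac{M^\dagger M}{c_R^2}=
\begin{bmatrix}3&2+\omega^2&1\\2+\omega&3&\omega\\1&\omega^2&3\end{bmatrix},
\qquad\text{and we define}\qquad
\xi(t)=\begin{pmatrix}2t+(1+t)\omega^2\\t^2-1\\2+(1+t)\omega^2\end{pmatrix}.
\end{equation}
The first and third rows of $M^\dagger M\,\xi=c_R^2(3+t)\,\xi$ hold for every
$t$, and the second reduces to $t^3=5t$. Hence
\begin{equation}
(M_1^2,M_2^2,M_3^2)=c_R^2\,\big(3-\sqrt5,\ 3,\ 3+\sqrt5\big).
\end{equation}
The scale is fixed because $m$ and $m_l$ share the constant $c$. Light neutrino
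masses at the see-saw scale exceed their low energy values by a factor
$R\approx1.2$--$1.3$ \cite{GNRRS}. Taking $R=1.25$, with $c_{\rm eff}$ the low
energy value in Eq.~(\ref{point}),
\begin{equation}
c_R=\frac{m_e^2+m_\mu^2+m_\tau^2}{9R\,c_{\rm eff}}=1.93\times10^{10}\ {\rm GeV},
\end{equation}
which gives the masses in Table~\ref{tab:pred}.

Since $M$ is symmetric and the $M_i$ are distinct, each eigenvector obeys
$M\xi=M_ie^{i\varphi}\xi^*$. The first row of this equation gives
$\varphi=\arg[\xi_1(\xi_1+\xi_2+\xi_3)]$. The vectors
$e^{-i\varphi/2}\xi/|\xi|$ are then the columns of a unitary matrix $V_R$ with
$V_R^TMV_R=\mathrm{diag}(M_1,M_2,M_3)$. By Eq.~(\ref{uw}), the $i$-th column of
$\lambda\equiv mV_R/c$ is $P_iu+Q_iw$, where $P_i=\sum_k(V_R)_{ki}$ and
$Q_i=(V_R)_{3i}$. Up to an irrelevant sign for each $i$,
\begin{equation}
\begin{array}{lll}
P_1=(1-\frac1{\sqrt5})\,e^{-i\,63.36^\circ},&
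P_2=\sqrt{3/5}\;e^{i\,15^\circ},&
P_3=(1+\frac1{\sqrt5})\,e^{i\,3.36^\circ},\\[4pt]
Q_1=\frac1{\sqrt5}\,e^{-i\,78.88^\circ},&
Q_2=\sqrt{3/5}\;e^{i\,75^\circ},&
Q_3=\frac1{\sqrt5}\,e^{-i\,41.12^\circ}.
\end{array}
\end{equation}
As a check, $c_R\sum_i(P_i^2,\,P_iQ_i,\,Q_i^2)/M_i=(1,0,-\frac12)$, in agreement
with Eq.~(\ref{meff}). With Eq.~(\ref{uwnum}), in the WB where $m_l$ and $M$
are diagonal,
\begin{equation}
\lambda=\begin{bmatrix}
-0.229-0.185\,i&0.498+0.113\,i&-0.068-0.287\,i\\
\phantom{-}0.504+0.147\,i&0.582-0.310\,i&\phantom{-}1.308+1.474\,i\\
\phantom{-}0.354-0.732\,i&0.275+0.427\,i&\phantom{-}1.661-0.542\,i
\end{bmatrix}.
\label{lambda}
\end{equation}

\subsection{The baryon asymmetry}

We assume a standard thermal history, with reheating above the heavy masses.
Between $10^9$ and $10^{12}$ GeV the plasma distinguishes two flavours, $\tau$
and $\gamma\equiv e+\mu$. Define
$h^\tau_{ij}=\lambda^*_{\tau i}\lambda_{\tau j}$,
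$h^\gamma_{ij}=\lambda^*_{ei}\lambda_{ej}+\lambda^*_{\mu i}\lambda_{\mu j}$ and
$h=h^\gamma+h^\tau$. The excess of leptons over antileptons of flavour $f$ per
decay of the heavy neutrino $N_i$ is, at one loop \cite{CRV,DNN},
\begin{equation}
\epsilon_{if}=\frac{\epsilon_0}{h_{ii}}\sum_{j\ne i}
\left\{{\rm Im}\big[h^f_{ij}h_{ij}\big]\,G(x_j)
+\frac{{\rm Im}\big[h^f_{ij}h_{ji}\big]}{1-x_j}\right\},\qquad
x_j=\frac{M_j^2}{M_i^2},
\label{eps}
\end{equation}
where, with $v=174$ GeV,
\begin{equation}
G(x)=\sqrt x\left[1+\frac1{1-x}-(1+x)\ln\frac{1+x}{x}\right],\qquad
\epsilon_0=\frac{c^2}{8\pi v^2}=4.63\times10^{-7}.
\end{equation}
Thus $\epsilon_0\simeq m_\tau^2/(72\pi v^2)$: the size of the CP asymmetries is
set by the tau mass.

For $i=1$ one has $x_2=3.927$, $x_3=6.854$, $G(x_2)=-0.910$, $G(x_3)=-0.630$,
and
\begin{equation}
\begin{array}{lll}
h^\gamma_{11}=0.363,\quad&h^\gamma_{12}=\phantom{-}0.113-0.176\,i,\quad&
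h^\gamma_{13}=0.945+0.604\,i,\\[2pt]
h^\tau_{11}=0.661,&h^\tau_{12}=-0.216+0.353\,i,&h^\tau_{13}=0.985+1.025\,i .
\end{array}
\end{equation}
The asymmetries and the washout parameters $\widetilde m_f=c^2h^f_{11}/M_1$ are
therefore
\begin{equation}
\epsilon_{1\gamma}=-1.63\,\epsilon_0,\qquad
\epsilon_{1\tau}=-2.20\,\epsilon_0,\qquad
\widetilde m_\gamma=7.6\ {\rm meV},\qquad
\widetilde m_\tau=13.8\ {\rm meV}.
\end{equation}
Both $\widetilde m_f$ are well above the equilibrium mass of about $1$ meV, so
the result is insensitive to the initial abundance of $N_1$. The two
asymmetries have the same sign, so no cancellation occurs between flavours.

In this strong washout regime, the approximate solution of the Boltzmann
equations for the ratio of baryon number to entropy is \cite{Abada}
\begin{gather}
Y_B\simeq-\frac{12}{37g_*}\left[
\epsilon_{1\gamma}\,\eta\!\left(\tfrac{417}{589}\widetilde m_\gamma\right)
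+\epsilon_{1\tau}\,\eta\!\left(\tfrac{390}{589}\widetilde m_\tau\right)\right],
\nonumber\\
\eta(\widetilde m)\simeq0.3\left(\frac{0.55\ {\rm meV}}{\widetilde m}\right)^{1.16},
\label{YB}
\end{gather}
where we take $g_*=106.75$. The two efficiencies are $0.0214$ and $0.0115$, and
\begin{equation}
Y_B\approx+8.5\times10^{-11},
\label{YBnum}
\end{equation}
to be compared with the observed $8.7\times10^{-11}$ \cite{Planck}.

Unlike the low energy relations, Eq.~(\ref{YBnum}) is an estimate, and
agreement at the level of a few per cent is accidental. Equation~(\ref{YB})
omits thermal corrections and part of the spectator effects \cite{GNRRS,DNN}.
It also omits the decays and inverse decays of $N_2$ and $N_3$, which are only
$2.0$ and $2.6$ times heavier than $N_1$. Their $\tau$ asymmetries are washed
out by $N_1$, but part of their $\gamma$ asymmetries can survive \cite{EGNN}.
Equations~(\ref{lambda}) and (\ref{eps}) give
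\begin{equation}
\epsilon_{2\gamma}=-1.9\,\epsilon_0,\qquad
\epsilon_{3\gamma}=-0.17\,\epsilon_0,
\end{equation}
with washout parameters of $7.3$ and $32$ meV. These have the same sign as the
$N_1$ asymmetries. If each were reduced only by its own efficiency factor, they
would add about $70\%$ to Eq.~(\ref{YBnum}). We therefore expect the estimate
to hold within a factor of about two. A more precise value requires the density
matrix equations \cite{BDJM}, which we have not solved; all their inputs are
given above.

The result is stable under the remaining discrete choices. For $b_l<0$,
Eq.~(\ref{YB}) changes by less than $5\%$. Taking the other cube root,
$M_{22}=c_R\,\omega$, conjugates $P_i$ and $Q_i$, and Eq.~(\ref{YB}) then gives
about $+6\times10^{-11}$. Conjugating the whole ansatz, on the other hand,
reverses every $\epsilon_{if}$. The excess of matter over antimatter thus
selects $\delta\simeq220^\circ$ over $\delta\simeq140^\circ$, which is the sign
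of $\sin\delta$ at the best fit of the oscillation data. A link between these
two signs was pointed out, for a model with texture zeros, in Ref.~\cite{FGY}.

Finally, leptogenesis tests the equality of the two Yukawa strengths, to which
oscillations are blind. If $m$ had its own constant $c_D$, then at fixed light
neutrino masses the washout would be unchanged and $Y_B$ would scale as
$c_D^2$. Allowing for a factor of two in Eq.~(\ref{YBnum}), the observed
asymmetry would require $0.7\lesssim c_D/c\lesssim1.4$.

\section{Conclusions}

We have shown that the known lepton masses and mixing can be reproduced with a
single Yukawa strength, one Majorana scale and four free phases. This is four
parameters fewer than in the USY ansatz of Ref.~\cite{BRS}. Once the heavy
sector is counted, it is also fewer than in any other viable see-saw model that
we know of.

The low energy predictions follow from exact sum rules. They are normal
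ordering with $m_1=0$, $\sin^2\theta_{13}=0.0222\pm0.0006$ and
$|\langle m\rangle|=3.16\pm0.06$ meV, together with
$(\sin^2\theta_{23},\delta)=(0.543,\,221.5^\circ)$ or, for the other sign of
$b_l$, $(0.462,\,219.4^\circ)$. Establishing maximal atmospheric mixing,
maximal CP violation or CP conservation would exclude the ansatz. The same six
parameters fix the heavy masses and the CP asymmetries, and the standard
estimate of thermal leptogenesis then gives the observed sign and size of the
baryon asymmetry.

Two questions are left open. The roots of unity in Eq.~(\ref{ansatz}), like USY
itself, have been postulated and not derived from a symmetry. The baryon
asymmetry has only been estimated, and since no parameter can be adjusted, a
precise calculation would be a further test of the ansatz.

\end{document}
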